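\documentclass{amsart}

\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\sbc}{\mathscr{C}}
\newcommand{\pib}{\overline{\pi}}
\newcommand{\Sin}{\Sigma_{\mathrm{in}}}
\newcommand{\Sout}{\Sigma_{\mathrm{out}}}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Regularisation of Simultaneous Binary Collisions]{An Elementary Proof of the $C^{8/3}$-Regularisation of Simultaneous Binary Collisions in the Collinear 4-Body Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The block map past a simultaneous binary collision in the collinear 4-body problem is known to be exactly $C^{8/3}$. A short proof is given, valid for all masses and at every collision orbit. After an explicit change of variables, the passage through collision is governed by one non-autonomous differential equation whose right hand side is twice continuously differentiable in the unknowns. The third variational equation then shows that the third derivative of the block map grows like the power $-1/3$ of the distance from the collision orbits, with a coefficient given by the integral of a positive function. This single estimate yields both the $C^{8/3}$ regularity and its sharpness. No blow-up, normal form theory, Dulac maps or computer algebra are needed.
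\end{abstract}

\maketitle

\section{Introduction}

An isolated binary collision is a harmless singularity of the $n$-body problem. In Levi-Civita's variables the colliding orbit becomes an ordinary orbit of an analytic vector field. Two binary collisions that happen at the same instant, in different places, behave differently. Orbits can still be continued past them, but the continuation has only finitely many derivatives with respect to initial conditions.

Consider four bodies on a line, with masses $m_j>0$ and positions $q_1\le q_2<q_3\le q_4$. A \emph{simultaneous binary collision} is an instant at which $q_1=q_2$ and $q_3=q_4$. The set of these singularities is written $\sbc$. Orbits that end on $\sbc$ are \emph{collision orbits}, and those that begin there are \emph{ejection orbits}. Isolated binary collisions are always understood to be regularised. The notion of regularisation used for $\sbc$ is the block regularisation of Conley and Easton \cite{CE,Easton}, formulated with sections as in \cite{DD}.

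\begin{definition}\label{def:reg}
Let $\Sin$ and $\Sout$ be smooth sections transverse to the collision and ejection orbits respectively, and let $\CE\subset\Sin$ consist of the points on collision orbits. Suppose that, near $\CE$, the flow past $\sbc$ defines a map $\pi:\Sin\setminus\CE\to\Sout$ with a unique continuous extension $\pib$ across $\CE$, and that $\pib$ takes collision orbits to ejection orbits. Then $\pib$ is called the \emph{block map}, and $\sbc$ is \emph{$C^\gamma$-regularisable} if $\pib$ is of class $C^\gamma$.
\end{definition}

For $2<\gamma<3$, class $C^\gamma$ means class $C^2$ with second derivatives that are locally H\"older of exponent $\gamma-2$. The result to be proved is the following.

\begin{thm}[Mart\'inez and Sim\'o \cite{MS00}; Duignan and Dullin \cite{DD}]\label{thm:known}
In the collinear 4-body problem with arbitrary positive masses, $\sbc$ is $C^{8/3}$-regularisable, and it is not $C^\gamma$-regularisable for any $\gamma>8/3$.
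\end{thm}

Continuity of the block map is due to Sim\'o and Lacomba \cite{SL}, and $C^1$ regularity on the line to ElBialy \cite{ElB93}. The exponent $8/3$ was conjectured by Mart\'inez and Sim\'o \cite{MS99} from numerical evidence. Their proof \cite{MS00}, as described in \cite{DD}, expands the orbits near collision by a Picard iteration. Duignan and Dullin \cite{DD} gave a geometric proof, which they later extended to the planar problem \cite{DDplanar}. It uses a normal form of degree nine found by computer algebra, a blow-up of $\sbc$, and the asymptotics of Dulac maps near a normally hyperbolic manifold of resonant saddles.

Several ideas are taken from these works. The energies of the two binaries were used as coordinates by ElBialy \cite{ElB90,ElB93}. The delay between the two binary collisions is the small parameter of \cite{MS00}. That the first term of the potential involving both binaries causes the loss of smoothness was suggested in \cite{MS99} and established in \cite{DD}. The use of approximate integrals, one of which begins with $z_1^3-z_2^3$ in regularised positions $z_1,z_2$, and of the coordinate $z_1+z_2$, follows \cite{DD}. What is different here is that the passage is not cut into pieces. With $z_1+z_2$ as the independent variable and the approximate integrals as the unknowns, the equations are regular enough to be solved straight through the singularity.

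Section \ref{sec:coordinates} writes down the approximate integrals. Section \ref{sec:C2} obtains the block map as the solution map of a differential equation, which shows that it is $C^2$. Section \ref{sec:C83} computes the leading term of its third derivative and deduces Theorem \ref{thm:main}, a more precise form of Theorem \ref{thm:known}. Nothing is assumed from the papers above. The only result quoted is the standard theorem on differentiable dependence on initial conditions.

\section{Coordinates Near Simultaneous Binary Collision}\label{sec:coordinates}

\subsection{The Coupling Potential}

Put $Q_1=q_2-q_1$ and $Q_2=q_4-q_3$. Let $x>0$ be the distance between the centres of mass of the two binaries, and let $y$ be its conjugate momentum. Set
\[
M_1=\frac{m_1m_2}{m_1+m_2},\quad M_2=\frac{m_3m_4}{m_3+m_4},\quad k_1=m_1m_2,\quad k_2=m_3m_4,\quad \mu=\frac1{m_1+m_2}+\frac1{m_3+m_4}.
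\]
After reduction by translations, the total energy is $H=E_1+E_2+\frac12\mu y^2-K$, where
\[
E_i=\frac12M_i\dot Q_i^2-\frac{k_i}{Q_i},\qquad
K=\sum_{j=1,2}\ \sum_{l=3,4}\frac{m_jm_l}{x-c_jQ_1+c_lQ_2},
\]
and $(c_1,c_2,c_3,c_4)=(-M_1/m_1,\,M_1/m_2,\,-M_2/m_3,\,M_2/m_4)$. Newton's equations give
\begin{equation}\label{eq:motion}
\dot E_i=\dot Q_i\,\partial_{Q_i}K,\qquad \dot x=\mu y,\qquad \dot y=\partial_xK.
\end{equation}

The coefficient of $Q_1^mQ_2^n$ in the Taylor series of $K$ is
\[
(-1)^n\binom{m+n}{m}\,(m_1c_1^m+m_2c_2^m)\,(m_3c_3^n+m_4c_4^n)\,x^{-m-n-1}.
\]
It vanishes when $m=1$ or $n=1$, and it equals $6M_1M_2x^{-5}$ when $m=n=2$. Therefore
\begin{equation}\label{eq:K}
K=K_0(x)+K_1(Q_1,x)+K_2(Q_2,x)+Q_1^2Q_2^2\,W(Q_1,Q_2,x),\qquad W(0,0,x)=\frac{6M_1M_2}{x^5},
\end{equation}
where all the functions are analytic and $K_i$ is divisible by $Q_i^2$. In particular, $\partial_{Q_i}K$ is divisible by $Q_i$.

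\subsection{Regularisation of the Binaries}

Let $\xi_i=\sgn(\dot Q_i)\sqrt{Q_i}$ be the Levi-Civita position of the $i$th binary. In the region $k_i+E_i\xi_i^2>0$, $i=1,2$, the variables $(\xi_1,\xi_2,E_1,E_2,x,y)$ form a chart of the regularised phase space, and
\begin{equation}\label{eq:xi}
\xi_i^2\dot\xi_i=\sqrt{\frac{k_i+E_i\xi_i^2}{2M_i}}.
\end{equation}
It follows that $Q_i\dot Q_i=2\xi_i^3\dot\xi_i$, and hence also $\dot E_i$, is an analytic function divisible by $\xi_i$. Multiplying the vector field by $\xi_1^2\xi_2^2$ makes it analytic, with zeros only on $\{\xi_1=\xi_2=0\}$. This is the Levi-Civita regularised flow. The next lemma allows $\sbc$ to be identified with the 4-dimensional manifold $\{\xi_1=\xi_2=0\}$.

\begin{lemma}\label{lem:limit}
Along a collision or ejection orbit, $E_1$, $E_2$ and $y$ have finite limits at the collision.
\end{lemma}

\begin{proof}
Near the collision time $\dot y$ is bounded. Since $M_iQ_i^2\dot Q_i^2=2(k_iQ_i+E_iQ_i^2)$, we also have $|\dot E_i|\le CQ_i|\dot Q_i|\le C'(1+|E_i|)$. By Gronwall's inequality $E_i$ is bounded, and then so is $\dot E_i$.
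\end{proof}

From now on we work near an arbitrary point of $\sbc$. It is convenient to replace $\xi_i$ by the real cube root $z_i$ of the classical Kepler time since collision,
\[
z_i^3=T_i(\xi_i,E_i):=\int_0^{\xi_i}\sqrt{\frac{2M_i}{k_i+E_is^2}}\;s^2\,ds .
\]
As $T_i/\xi_i^3$ is a positive analytic function of $(\xi_i^2,E_i)$, this is an analytic change of coordinates. Write $z=(z_1,z_2)$, and let $O_n$ stand for any analytic function of the six coordinates whose Taylor series in $z$ has no terms of degree less than $n$. With $\ell_i=(9k_i/2M_i)^{1/3}$,
\begin{equation}\label{eq:kepler}
Q_i=\ell_iz_i^2+O_4,\qquad Q_i\dot Q_i=\tfrac23\ell_i^2z_i+O_3,\qquad \frac{d}{dt}z_i^3=1+\dot E_i\,\partial_{E_i}T_i=1+O_6 .
\end{equation}
The last equation uses \eqref{eq:xi}, together with $\dot E_i=O_1$ and $\partial_{E_i}T_i=O_5$.

\subsection{Approximate Integrals}

The terms $K_0,K_1,K_2$ in \eqref{eq:K} each involve at most one binary. To the order required they can be integrated out by hand.

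\begin{proposition}\label{prop:integrals}
There are analytic functions $w=(h_1,h_2,X,Y)=(E_1,E_2,x,y)+O_3$ such that, in the coordinates $(z,w)$,
\begin{equation}\label{eq:system}
3z_i^2\dot z_i=1+O_6,\qquad \dot w=b(w)\,(z_1z_2^4,\ z_1^4z_2,\ 0,\ 0)+O_6,
\end{equation}
where $b(w)=8M_1M_2\ell_1^2\ell_2^2X^{-5}>0$.
\end{proposition}

\begin{proof}
By \eqref{eq:K} and \eqref{eq:kepler}, $\partial_xK_i=g_i(x)z_i^4+O_6$ for an analytic function $g_i$. Hence $G_i=\frac37g_i(x)z_i^7$ satisfies $\dot G_i=\partial_xK_i+O_6$. Define
\[
h_i=E_i-K_i+\mu yG_i,\qquad \eta=y-G_1-G_2 .
\]
From \eqref{eq:motion} we obtain $\dot h_i=\dot Q_i\,\partial_{Q_i}(Q_1^2Q_2^2W)+O_6$. Thus
\[
\dot h_1=Q_1\dot Q_1\,Q_2^2\,(2W+Q_1\partial_{Q_1}W)+O_6=8M_1M_2\ell_1^2\ell_2^2x^{-5}\,z_1z_2^4+O_6,
\]
and symmetrically for $h_2$.

Also $(\dot x,\dot\eta)=V(x,\eta)+O_6$, where $V(x,\eta)=(\mu\eta,K_0'(x))$. Let $\psi_t$ be the flow of $V$, and put $(X,Y)=\psi_{-z_1^3}(x,\eta)$. Then
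\[
(\dot X,\dot Y)=D\psi_{-z_1^3}(x,\eta)\Big((\dot x,\dot\eta)-V(x,\eta)\,\frac{d}{dt}z_1^3\Big)=O_6 .
\]
Finally, $w=(E_1,E_2,x,y)+O_3$. So $(z,w)$ are coordinates, and $x$ may be replaced by $X$ in the formulas for $\dot h_i$.
\end{proof}

\section{$C^2$-regularity of the Block Map}\label{sec:C2}

\subsection{A Time That Passes Through the Collision}

Introduce
\[
\sigma=z_1+z_2,\qquad \delta=z_1^3-z_2^3 .
\]
For fixed $\sigma$, the quantity $\delta$ increases strictly from $-\infty$ to $\infty$ with $z_1$. The map $z\mapsto(\sigma,\delta)$ is therefore a homeomorphism of $\R^2$. Its Jacobian is $-3|z|^2$, so it is an analytic diffeomorphism away from the origin. Moreover,
\begin{equation}\label{eq:size}
|z|\asymp|\sigma|+|\delta|^{1/3},\qquad \partial_\delta=\frac{\partial_{z_1}-\partial_{z_2}}{3|z|^2}.
\end{equation}
Here $\asymp$ means that the ratio lies between two positive constants, which holds because both sides are continuous, homogeneous of degree one in $z$, and positive for $z\ne0$.

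In the regularised time $\tau$ given by $dt=3z_1^2z_2^2\,d\tau$, system \eqref{eq:system} gives $d\sigma/d\tau=|z|^2+O_8$. This is positive near $\sbc$, except on $\sbc$ itself. So $\sigma$ can serve as the independent variable, and the regularised orbits are the graphs of the solutions $p=(\delta,w)\in\R^5$ of
\begin{equation}\label{eq:reduced}
\frac{dp}{d\sigma}=F(\sigma,p):=\frac{3z_1^2z_2^2}{|z|^2+O_8}\Big(b(w)\,(0,\ z_1z_2^4,\ z_1^4z_2,\ 0,\ 0)+O_6\Big).
\end{equation}
The leading part of $F$ is $b(w)f(\sigma,\delta)$, where
\[
f(\sigma,\delta)=\frac{3z_1^2z_2^2}{|z|^2}\,(0,\ z_1z_2^4,\ z_1^4z_2,\ 0,\ 0).
\]

\begin{lemma}\label{lem:orders}
Write $F=bf+R$. For every $j\ge0$ and every multi-index $\alpha$ there is a constant $C$ such that, for small $z\neq0$,
\[
|\partial_\delta^jf|\le C|z|^{7-3j},\qquad |\partial_\delta^j\partial_w^\alpha R|\le C|z|^{8-3j},\qquad |\partial_\delta^j\partial_w^\alpha F|\le C|z|^{7-3j}.
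\]
\end{lemma}

\begin{proof}
Say that a smooth function on $\{z\ne0\}$ has order $n$ if each of its derivatives with respect to $(z,w)$ is $O(|z|^{n-m})$, where $m$ is the number of $z$-derivatives taken. Orders add under multiplication, and $O_n$ has order $n$. The reciprocals of $|z|^2$ and of $|z|^2+O_8$ have order $-2$, and the difference of these reciprocals has order $8-2-2=4$. Hence $f$ and $F$ have order $7$, and $R$ has order $8$. The operator $\partial_w$ preserves the order, and by \eqref{eq:size} the operator $\partial_\delta$ lowers it by three.
\end{proof}

\subsection{Construction of the Block Map}

Set $F=0$ on $\sbc=\{\sigma=\delta=0\}$. By Lemma \ref{lem:orders}, $F$, $D_pF$ and $D_p^2F$ all tend to zero at $\sbc$. By the mean value theorem, $F$ is then twice differentiable in $p$ on a full neighbourhood of the chosen point of $\sbc$, and $F,D_pF,D_p^2F$ are continuous in $(\sigma,p)$. For such an equation, initial value problems have unique solutions, and these have first and second derivatives with respect to the initial value that are continuous in $\sigma$ and the initial value jointly \cite[Chapter V, Theorem 4.1]{Hartman}.

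Fix a small $a>0$, so that the solution through the chosen point of $\sbc$ exists for $|\sigma|\le a$. Let $\Sin$ be a small ball in $\{\sigma=-a\}$ centred on this solution, and let $\Sout=\{\sigma=a\}$. Both are analytic sections transverse to the regularised flow, with analytic coordinates $p$. For $p\in\Sin$, let $\varphi_\sigma(p)$ be the solution of \eqref{eq:reduced} with $\varphi_{-a}(p)=p$. Each $\varphi_\sigma$ is a $C^2$ diffeomorphism onto its image, since the equation can also be solved backwards. Write
\[
\varphi_0(p)=\big(\theta(p),\,w_0(p)\big).
\]
Thus $\theta$ is the value of $\delta$ at the middle of the passage. To leading order it is the delay between the two binary collisions.

\begin{thm}\label{thm:C2}
Each point of $\sbc$ is the limit of exactly one collision orbit and one ejection orbit. The set $\CE$ is the $C^2$ hypersurface $\{\theta=0\}$, and the block map is $\pib=\varphi_a$. It is a $C^2$ diffeomorphism onto its image, and it is analytic off $\CE$.
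\end{thm}

\begin{proof}
A solution of \eqref{eq:reduced} can meet $\sbc$ only at $\sigma=0$, and it does so exactly when $\theta=0$. Since $dt/d\sigma$ is bounded, its two halves are then a collision orbit and an ejection orbit. Conversely, by Lemma \ref{lem:limit}, every collision or ejection orbit extends to a solution of \eqref{eq:reduced} through a point of $\sbc$, and there is only one solution through each point.

As $\varphi_0$ is a $C^2$ diffeomorphism, $\CE=\{\theta=0\}$ is a $C^2$ hypersurface. For $p\notin\CE$ the solution stays in the region where $F$ is analytic, and $\varphi_a(p)=\pi(p)$. The complement of $\CE$ is dense, so $\varphi_a$ is the only continuous extension of $\pi$.
\end{proof}

\section{$C^{8/3}$-regularity of the Block Map}\label{sec:C83}

By Lemma \ref{lem:orders}, the only third derivative of $F$ with respect to $p$ that can be unbounded is $\partial_\delta^3F$. We first integrate its leading part, and then show that this integral controls $D^3\pib$.

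\subsection{The Coupling Integral}

Let
\[
e=(0,1,-1,0,0),\qquad \beta=\int_{-\infty}^{\infty}\frac{du}{|u(u+1)|^{2/3}} .
\]
The integral converges, and clearly $\beta>0$.

\begin{lemma}\label{lem:integral}
As $\delta\to0$ through non-zero values,
\[
\int_{-a}^a\partial_\delta^3f(\sigma,\delta)\,d\sigma=\frac{4\beta}{27}\,|\delta|^{-1/3}\,e+O(1).
\]
\end{lemma}

\begin{proof}
Let $J(\delta)$ be the $h_1$-component of $\int_{-a}^af\,d\sigma$. Exchanging $z_1$ and $z_2$ shows that the $h_2$-component is $J(-\delta)$. It is therefore enough to prove that $J'''(\delta)=\frac{4\beta}{27}|\delta|^{-1/3}+O(1)$.

At fixed $\delta$, the variable $s=z_1^3$ satisfies $ds=3z_1^2z_2^2|z|^{-2}d\sigma$. So, with real cube roots,
\[
J(\delta)=\int_{s_-(\delta)}^{s_+(\delta)}s^{1/3}(s-\delta)^{4/3}\,ds,
\]
where $s_\pm$ are analytic at $\delta=0$ and $s_\pm(0)=\pm s_0$ with $s_0=(a/2)^3$. Write $\equiv$ for equality up to a function analytic at $\delta=0$. The integrands in this proof are analytic near $(s,\delta)=(\pm s_0,0)$, so up to $\equiv$ the end points may always be reset to $\pm s_0$. Differentiate twice, shift $s$ by $\delta$, and differentiate once more:
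\begin{gather*}
J''\equiv\frac49\int_{-s_0}^{s_0}s^{1/3}(s-\delta)^{-2/3}\,ds\equiv\frac49\int_{-s_0}^{s_0}(s+\delta)^{1/3}s^{-2/3}\,ds,\\
J'''\equiv\frac4{27}\int_{-s_0}^{s_0}(s+\delta)^{-2/3}s^{-2/3}\,ds=\frac4{27}\,|\delta|^{-1/3}\int_{|u|<s_0/|\delta|}\frac{du}{|u(u+1)|^{2/3}} .
\end{gather*}
Each integrand that is differentiated is absolutely continuous in $\delta$, with a derivative that is locally integrable in $(s,\delta)$. By Fubini's theorem the formulas hold in the sense of distributions. They then hold pointwise for $\delta\ne0$, where both sides are continuous. The last integral is $\beta+O(|\delta|^{1/3})$.
\end{proof}

\subsection{The Third Variation}

Let $A(\sigma)=D\varphi_\sigma(p)$, and put $\hat e(p)=A(a)A(0)^{-1}e$. The vector $\hat e(p)$ is never zero, and it is a $C^1$ function of $p\in\Sin$.

\begin{proposition}\label{prop:third}
Let $a$, and then $\Sin$, be small enough. Uniformly for $p\in\Sin\setminus\CE$ and for $v$ in a bounded subset of $\R^5$,
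\begin{equation}\label{eq:third}
D^3\pib(p)[v,v,v]=\frac{4\beta}{27}\,b(w_0)\,\big(D\theta(p)v\big)^3\,|\theta|^{-1/3}\,\hat e(p)+O\big(\ln(1/|\theta|)\big).
\end{equation}
\end{proposition}

\begin{proof}
Write $\varphi_\sigma(p)=(\delta(\sigma),w(\sigma))$ and $\rho=|\sigma|+|\theta|^{1/3}$. By Lemma \ref{lem:orders} and \eqref{eq:size},
\[
|d\delta/d\sigma|\le C|z|^3\le C'\big(\rho^3+|\delta(\sigma)-\theta|\big).
\]
Gronwall's inequality, started at $\sigma=0$, gives $|\delta(\sigma)-\theta|\le C''|\sigma|\rho^3$, with $C''$ independent of $a$. For small $a$ it follows from \eqref{eq:size} that $|z|\asymp\rho$ on the whole segment from $(\sigma,\theta)$ to $(\sigma,\delta(\sigma))$. This segment has length $O(\rho^4)$, and on it Lemma \ref{lem:orders} gives
\[
\partial_\delta^3f=O(\rho^{-2}),\qquad \partial_\delta^4f=O(\rho^{-5}),\qquad \partial_\delta^3R=O(\rho^{-1}).
\]
Since also $w(\sigma)=w_0+O(\rho)$, we conclude that
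\begin{equation}\label{eq:frozen}
\partial_\delta^3F(\sigma,\varphi_\sigma(p))=b(w_0)\,\partial_\delta^3f(\sigma,\theta)+O(\rho^{-1}).
\end{equation}

The solution avoids $\sbc$, so the variations $v_n(\sigma)=D^n\varphi_\sigma(p)[v,\dots,v]$ all exist, and
\[
\frac{dv_3}{d\sigma}=D_pF\,v_3+3D_p^2F[v_1,v_2]+D_p^3F[v_1,v_1,v_1],\qquad v_3(-a)=0 .
\]
By Section \ref{sec:C2}, the quantities $A$, $A^{-1}$, $v_1$, $v_2$, $D_pF$ and $D_p^2F$ are uniformly bounded. So is every entry of $D_p^3F$ other than $\partial_\delta^3F$. Let $\nu(\sigma)$ be the $\delta$-component of $v_1(\sigma)=A(\sigma)v$. Variation of constants gives
\[
D^3\pib(p)[v,v,v]=v_3(a)=A(a)\int_{-a}^a\nu(\sigma)^3A(\sigma)^{-1}\,\partial_\delta^3F(\sigma,\varphi_\sigma(p))\,d\sigma+O(1).
\]
Because $dA/d\sigma=D_pF\,A$ is bounded, $\nu(\sigma)^3A(\sigma)^{-1}=\nu(0)^3A(0)^{-1}+O(\rho)$. Together with \eqref{eq:frozen}, this yields
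\[
v_3(a)=b(w_0)\,\nu(0)^3A(a)A(0)^{-1}\int_{-a}^a\partial_\delta^3f(\sigma,\theta)\,d\sigma+O\Big(1+\int_{-a}^a\frac{d\sigma}{\rho}\Big).
\]
The error is $O(\ln(1/|\theta|))$, and $\nu(0)=D\theta(p)v$. Lemma \ref{lem:integral} now gives \eqref{eq:third}.
\end{proof}

\subsection{Exact Regularity}

\begin{thm}\label{thm:main}
For all positive masses and near every point of $\sbc$, the block map is of class $C^{8/3}$. Let $p(\lambda)$ be a smooth curve in $\Sin$ with $p^*=p(0)\in\CE$ and $\nu:=D\theta(p^*)p'(0)\neq0$. Then there is a polynomial $P$ of degree at most two such that
\begin{equation}\label{eq:expansion}
\pib(p(\lambda))=P(\lambda)+\frac{\beta}{20}\,b(w_0(p^*))\,\sgn(\nu\lambda)\,|\nu\lambda|^{8/3}\,\hat e(p^*)+O\big(|\lambda|^3\ln(1/|\lambda|)\big).
\end{equation}
Consequently, whichever smooth sections are used, the block map is $C^{8/3}$, and there is no $\gamma>8/3$ for which it is $C^\gamma$ in a neighbourhood of any point of $\CE$.
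\end{thm}

\begin{proof}
By Proposition \ref{prop:third} and polarisation, $|D^3\pib|\le C|\theta|^{-1/3}$. So $g=(D^2\pib)\circ\varphi_0^{-1}$ is a continuous function of $(\theta,w_0)$ which satisfies $|Dg|\le C|\theta|^{-1/3}$ for $\theta\ne0$. Take two points at a small distance $\varepsilon$ from each other. Translate both by $2\varepsilon$ along the $\theta$-axis, in the direction that moves the first point away from $\{\theta=0\}$. Each translation changes $g$ by $O(\varepsilon^{2/3})$, because the integral of $|\theta|^{-1/3}$ over any interval of length $2\varepsilon$ is of that size. The segment between the translated points lies in $\{|\theta|\ge\varepsilon\}$, so along it $g$ changes by $O(\varepsilon\cdot\varepsilon^{-1/3})$. Thus $g$, and with it $D^2\pib$, is locally H\"older of exponent $2/3$.

Along the curve, $\theta=\nu\lambda+O(\lambda^2)$, and $b(w_0)$, $D\theta$ and $\hat e$ are $C^1$ in $\lambda$. The terms of the chain rule that involve only $D\pib$ and $D^2\pib$ are bounded. Hence \eqref{eq:third} gives, for $\lambda\neq0$,
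\[
\frac{d^3}{d\lambda^3}\,\pib(p(\lambda))=\frac{4\beta}{27}\,b(w_0(p^*))\,\nu^3|\nu\lambda|^{-1/3}\,\hat e(p^*)+O\big(\ln(1/|\lambda|)\big).
\]
The function $\pib(p(\lambda))$ is $C^2$, and the third derivative of $\sgn(u)|u|^{8/3}$ is $\frac{80}{27}|u|^{-1/3}$. Integrating three times from $\lambda=0$ therefore gives \eqref{eq:expansion}, with $P$ the quadratic Taylor polynomial. The coefficient of $|\lambda|^{8/3}$ is not zero. If $\pib$ were $C^\gamma$ near $p^*$ with $\gamma>8/3$, then $\pib(p(\lambda))-P(\lambda)$ would be $o(|\lambda|^{8/3})$, a contradiction.

Finally, any other smooth sections transverse to the same collision and ejection orbits are joined to $\Sin$ and $\Sout$ by Poincar\'e maps of the regularised flow, along orbit segments that avoid $\sbc$. These maps are smooth local diffeomorphisms, so they do not change the class of the block map.
\end{proof}

The point of $\sbc$ was arbitrary, and the local extensions of $\pi$ agree on overlaps by uniqueness. This proves Theorem \ref{thm:known}.

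\begin{remark}
Fixing the total energy does not improve the regularity. The function $H$ is constant along the solutions of \eqref{eq:reduced}, and on $\sbc$ it equals $h_1+h_2+\frac12\mu Y^2-K_0(X)$. Its restriction to $\CE$ therefore has no critical points. Each level set of $H$ in $\Sin$ is thus transverse to $\CE$, and contains curves to which \eqref{eq:expansion} applies.
\end{remark}

\section{Concluding Remarks}

The exponent $8/3$ comes from a count of powers. A binary has no dipole moment about its centre of mass, so the first direct interaction between the binaries is the term $Q_1^2Q_2^2$, of degree $8$ in $z$. The delay between their collisions has degree $3$. By \eqref{eq:expansion}, the singular effect of a delay $\theta$ is a transfer of energy, proportional to $\sgn(\theta)|\theta|^{8/3}$, from one binary to the other.

Only the positivity of $\beta$ was needed, but its value gives a check on the calculation. Each of the three intervals into which $-1$ and $0$ divide the line contributes the Beta value $B(\frac13,\frac13)$, so $\beta=3B(\frac13,\frac13)$. In the normalisation of \cite{DD}, $b$ becomes $\frac83a_1^{-1/3}b_c$ in the equation for $h_1$, and $\theta$ is six times the transverse coordinate used there. The coefficient in \eqref{eq:expansion} then becomes $a_1^{-1/3}b_c$ times
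\[
\frac25\,6^{8/3}B\big(\tfrac13,\tfrac13\big)=-24\cdot3^{1/6}\sqrt\pi\;\frac{\Gamma(-5/6)}{\Gamma(2/3)},
\]
which is the constant obtained in that paper.

The proof uses that exactly two pairs collide and that they move on a line. No claim is made here about three or more colliding pairs, or about the planar problem treated in \cite{DDplanar}.

\begin{thebibliography}{10}

\bibitem{CE}
C.~Conley and R.~Easton, \emph{Isolated invariant sets and isolating blocks}, Trans. Amer. Math. Soc. \textbf{158} (1971), 35--61.

\bibitem{DD}
N.~Duignan and H.~R.~Dullin, \emph{On the $C^{8/3}$-regularisation of simultaneous binary collisions in the collinear 4-body problem}, J. Differential Equations \textbf{269} (2020), 7975--8006; arXiv:1908.05576.

\bibitem{DDplanar}
N.~Duignan and H.~R.~Dullin, \emph{On the $C^{8/3}$-regularisation of simultaneous binary collisions in the planar four-body problem}, Nonlinearity \textbf{34} (2021), 4944--4982; arXiv:2103.13004.

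\bibitem{Easton}
R.~Easton, \emph{Regularization of vector fields by surgery}, J. Differential Equations \textbf{10} (1971), 92--99.

\bibitem{ElB90}
M.~S.~ElBialy, \emph{Collision singularities in celestial mechanics}, SIAM J. Math. Anal. \textbf{21} (1990), 1563--1593.

\bibitem{ElB93}
M.~S.~ElBialy, \emph{Simultaneous binary collisions in the collinear $N$-body problem}, J. Differential Equations \textbf{102} (1993), 209--235.

\bibitem{Hartman}
P.~Hartman, \emph{Ordinary Differential Equations}, Wiley, New York, 1964.

\bibitem{MS99}
R.~Mart\'inez and C.~Sim\'o, \emph{Simultaneous binary collisions in the planar four-body problem}, Nonlinearity \textbf{12} (1999), 903--930.

\bibitem{MS00}
R.~Mart\'inez and C.~Sim\'o, \emph{The degree of differentiability of the regularization of simultaneous binary collisions in some $N$-body problems}, Nonlinearity \textbf{13} (2000), 2107--2130.

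\bibitem{SL}
C.~Sim\'o and E.~A.~Lacomba, \emph{Regularization of simultaneous binary collisions in the $n$-body problem}, J. Differential Equations \textbf{98} (1992), 241--259.

\end{thebibliography}

\end{document}
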